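\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def \Z {{\mathbb{Z}}}
\def \proof {\noindent{\bf Proof}\quad}
\def \qed {\hfill$\square$\par\vspace{0.3cm}}
\def \cay {{\rm Cay}}
\def \sym {{\rm Sym}}
\def \la {{\rm la}}
\def \cp {\mathbin{\square}}

\title{\bf Hamilton decompositions of Cartesian products,\\ iterated prisms and non-abelian Cayley graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every Cartesian product of at least $1000$ connected regular graphs of equal valency has a Hamilton decomposition. The factors need not be Hamiltonian. For every connected $k$-valent graph, the number of times that the prism must be taken to obtain a Hamilton decomposition is determined, to within $O(\log k)$, by its linear arboricity. Hamilton decompositions are also obtained for a wide class of Cayley graphs on non-abelian groups, including those of all finite Coxeter groups of large rank.
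\end{abstract}

\section{Introduction}

Lov\'asz asked in 1969 whether every connected vertex-transitive graph has a Hamilton path, and the question continues to attract attention, see \cite{BedDraMuyPav,LiMet} for recent progress. Much less is known about {\em Hamilton decompositions}, that is, sets of $\lfloor\frac k2\rfloor$ pairwise edge-disjoint Hamilton cycles in a $k$-valent graph. Wagon conjectured that all but a few small connected vertex-transitive graphs have one. Bryant and Dean \cite{BryDea} disproved this with infinitely many examples, among them Cayley graphs of arbitrarily large valency. This leaves the problem of finding structure that does force a Hamilton decomposition. For dense graphs there is the robust expansion condition of K\"uhn and Osthus \cite{KuhOst}. For sparse vertex-transitive graphs, most work has concerned three problems.

The first is Alspach's conjecture \cite{Als} that connected Cayley graphs on abelian groups have Hamilton decompositions. It is known for valency $4$ \cite{BerFavMah}, for groups whose order is the square of a prime \cite{AlsBryKre}, and for many minimal generating sets \cite{Liu2,Liu3}. The second concerns Cartesian products. Every product of cycles has a Hamilton decomposition \cite{AubSch,For,Kot}, and Park \cite{Par} has recently treated powers of directed cycles. Bermond \cite{Ber} conjectured that a product has a Hamilton decomposition whenever its factors do, and Stong \cite{Sto} proved this in most cases. All of these results on products start from Hamilton decompositions of the factors. The third problem, due to Alspach and Rosenfeld \cite{AlsRos}, asks whether a product can have a Hamilton decomposition for less obvious reasons. It concerns the {\em prism} over a $3$-valent graph, which is its Cartesian product with $K_2$, see \cite{CadKaiRosRyj}.

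In this paper we show that high-dimensional product structure forces a Hamilton decomposition, with no assumption on the factors beyond connectedness and regularity. A Cartesian product of connected regular graphs has a Hamilton decomposition if it has at least $1000$ factors, all of the same valency, or if no factor accounts for more than one millionth of its valency (Theorem \ref{Products}). In particular, the $1000$th power of every connected vertex-transitive graph has a Hamilton decomposition.

When one factor dominates, we obtain a nearly exact answer for iterated prisms. The {\em linear arboricity} $\la(G)$ of a graph $G$ is the least number of linear forests (disjoint unions of paths) into which its edges can be partitioned. If $G$ is connected and $k$-valent, then the $r$-fold prism over $G$ has no Hamilton decomposition for $1\leq r<2\la(G)-k-1$, and has one for all
$$r\geq 2\la(G)-k+12\log_2k+500$$
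(Theorem \ref{Prisms}). By known bounds on linear arboricity, $k^{1/2+o(1)}$ prisms always suffice.

The product structure is needed only locally, and so the method applies to many graphs that are not products. We obtain Hamilton decompositions of the Cayley graphs of all finite Coxeter groups of large rank, and of all connected Cayley graphs on permutation groups in which the support of each generator meets the supports of a sufficiently small proportion of the generators (Theorem \ref{Cayley}).

Exchanging the edges of a $4$-cycle between two $2$-factors is a standard tool in this area, see \cite{BerFavMah,ErdLehPit,Liu2,Sto}. Its drawback is that an exchange which joins two cycles of one factor may split a cycle of the other. We avoid this by working with Hamilton cycles throughout, allowing them at first to overlap and to use edges that are not in the graph. The main new ingredient is Lemma \ref{Grid}, which corrects these errors one at a time inside a three-dimensional grid of bounded size.

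\section{Preliminaries}

Graphs are finite and simple, and multigraphs may have parallel edges and loops. We write $H+H'$ for the union of two edge sets counted with multiplicity. The Cartesian product of $G$ and $H$ is $G\cp H$, the product of $r$ copies of $G$ is $G^r$, and $Q_r=K_2^r$. Thus the $r$-fold prism over $G$ is $G\cp Q_r$. Factors of a product always have at least two vertices.

We use Petersen's theorem that a regular multigraph of even valency can be decomposed into $2$-factors. We also use the following result, which applies in particular to $Q_{2r}=C_4^r$.

\begin{theorem}[\cite{AubSch,For,Kot}, see \cite{AlsBerSot}]\label{Tori}
Every Cartesian product of cycles has a Hamilton decomposition.
\end{theorem}

The next lemma is needed only for graphs of odd valency.

\begin{lemma}\label{Matching}
Let $G_1,G_2,G_3$ be connected regular graphs, each of valency at least $a\geq1$. If the valency $k$ of $G_1\cp G_2\cp G_3$ is odd and $k\leq(a+1)^2$, then this product has a perfect matching.
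\end{lemma}

\proof
Write $\lambda$ for edge-connectivity and $\delta$ for minimum valency. Xu and Yang \cite{XuYan} proved that connected graphs $G$ and $H$ satisfy
$$\lambda(G\cp H)=\min\{\lambda(G)|V(H)|,\ \lambda(H)|V(G)|,\ \delta(G)+\delta(H)\}.$$
Hence $\lambda(G_1\cp G_2)\geq a+1$ and $\lambda(G_1\cp G_2\cp G_3)=k$. By Tutte's theorem, a $k$-edge-connected $k$-valent graph of even order has a perfect matching.
\qed

The following lemma is a consequence of work of Aharoni and Berger \cite{AhaBer} on matroids and simplicial complexes. We include a direct proof, which adapts Haxell's argument for independent transversals \cite{Hax}.

\begin{lemma}\label{Tree}
Let $Y$ be a $4\Delta$-edge-connected multigraph. Suppose that a reflexive and symmetric relation, called conflict, is given on its edges, and that each edge conflicts with at most $\Delta$ edges. Then $Y$ has a spanning tree in which no two distinct edges conflict.
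\end{lemma}

\proof
Suppose not. Let $F$ be a conflict-free spanning forest with as many edges as possible. For a sequence of edges $e_1,\ldots,e_m$, where $m\geq0$, let $B_i$ be the set of edges of $F$ that conflict with $e_i$, and let $B_{<i}=B_1\cup\cdots\cup B_{i-1}$. Call the sequence {\em admissible} if
\begin{itemize}
\item each $e_i$ joins different components of $F-B_{<i}$;
\item no $e_i$ conflicts with an edge of $\{e_1,\ldots,e_{i-1}\}\cup B_{<i}$; and
\item $B_i\neq\emptyset$ for $i<m$.
\end{itemize}
Then no $e_i$ is in $F$, and the sets $B_i$ are disjoint, so $m$ is bounded. Choose $F$ and an admissible sequence such that $(|B_1|,\ldots,|B_m|,\infty)$ is lexicographically least.

Suppose that $m=0$ or $B_m\neq\emptyset$, and let $b=|B_{<m+1}|\geq m$. The forest $F-B_{<m+1}$ has at least $b+2$ components, so at least $2\Delta(b+2)$ edges of $Y$ join different components. At most $\Delta(m+b)\leq2\Delta b$ edges are excluded by the second condition. So the sequence can be extended, which contradicts our choice.

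Hence $B_m=\emptyset$ and $F+e_m$ is conflict-free. It therefore contains a cycle, and this cycle meets $B_{<m}$. Let $j$ be least such that the cycle contains an edge $f\in B_j$, and let $F'=F+e_m-f$. For $i\leq j$ the cycle avoids $B_{<i}$, so the components of $F'-B_{<i}$ and of $F-B_{<i}$ have the same vertex sets. Thus $e_1,\ldots,e_j$ is admissible for $F'$, with sets $B_1,\ldots,B_{j-1},B_j\setminus\{f\}$. This again contradicts our choice.
\qed

\section{Switching in a three-dimensional grid}

In this section, Hamilton cycles are taken in the complete graph on a set $V$, and different cycles may share edges. A {\em switch} replaces two disjoint edges by one of the other two perfect matchings on their four ends. A switch on edges from two disjoint cycles joins them into one. Of the two possible switches on a pair of disjoint edges of a Hamilton cycle, one gives a Hamilton cycle and the other gives two cycles (where a double edge counts as a cycle).

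\begin{lemma}\label{Pair}
Let $H$ be a Hamilton cycle containing pairwise disjoint paths $a_0a_1a_2a_3$, $b_0b_1b_2b_3$ and $f$, where $f$ is a single edge. Make either switch on $a_1a_2$ and $f$. Then for some $i\in\{0,2\}$, replacing $a_ia_{i+1},b_ib_{i+1}$ by $a_ib_i,a_{i+1}b_{i+1}$ gives a Hamilton cycle.
\end{lemma}

\proof
The graph $H-a_1a_2-f$ consists of two paths, one containing $a_0a_1$ and the other containing $a_2a_3$. One of them contains $b_0b_1b_2b_3$. If the first switch closes these paths into two cycles, then we choose $i$ so that $a_ia_{i+1}$ and $b_ib_{i+1}$ are in different cycles.

Otherwise the first switch gives a Hamilton cycle, in which one of the two paths has been reversed relative to the other. Orient this cycle so that $b_0b_1b_2b_3$ is traversed in that order. For exactly one $i\in\{0,2\}$ the edge $a_ia_{i+1}$ is traversed from $a_i$ to $a_{i+1}$. For this $i$, the replacement reverses the segment from $a_{i+1}$ to $b_i$, and so gives a Hamilton cycle.
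\qed

We emphasise that the second switch is made even when the first has already given a Hamilton cycle.

Let $B=\{-300,\ldots,300\}^3$. Two points of $B$ that differ by $1$ in coordinate $i$, and agree in the other coordinates, form a {\em grid edge in direction $i$}. The maximal paths formed by these edges are {\em $i$-lines}.

\begin{lemma}\label{Grid}
Suppose $B\subseteq V$, and let $H_1,H_2,H_3$ be Hamilton cycles such that $H_i$ contains every $i$-line. Let $e$ be the edge joining $(0,0,0)$ and $(1,0,0)$, let $f$ be an edge of $H_1$ with no end in $B$, and let $e',f'$ be the result of either switch on $e$ and $f$. Then there are Hamilton cycles $H_1',H_2',H_3'$ such that
$$H_1'+H_2'+H_3'=H_1+H_2+H_3-e-f+e'+f'.$$
Moreover, $H_1'$ differs from $H_1-e-f+e'+f'$ only in grid edges, and for $i=2,3$, $H_i'$ differs from $H_i$ only in grid edges.
\end{lemma}

\proof
We alter the cycles in several steps, keeping their names. Coordinates are denoted by $(x,y,z)$. Let $Q$ be a unit square of the grid with sides in directions $i$ and $j$. To {\em switch $H_i$ at $Q$} is to replace the two sides in direction $i$ by the other two sides. If $H_j$ is also switched at $Q$, then the two switches {\em cancel}, in the sense that together they leave $H_1+H_2+H_3$ unchanged. A switch on grid edges that has not yet been cancelled is called a {\em debt}. We must make the required switch on $e$ and $f$, and finish with three Hamilton cycles and no debts.

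An $i$-line is {\em intact} if all its edges are still in $H_i$. A debt of $H_i$ between two adjacent $i$-lines can be {\em slid} along them, as long as it meets no other place where an edge of either line has been removed. Sliding by one step replaces an edge by a path of length $3$, and a path of length $3$ by an edge, so it preserves the property of being a Hamilton cycle.

Whenever we need a {\em new coordinate}, we take $20j$ or $-20j$, for an integer $j$ with $2\leq j\leq13$ that has not been used before. This happens twelve times. Lemma \ref{Pair} gives us the following operation.

\begin{itemize}
\item[(R)] Suppose that we make a switch in $H_i$ which removes an edge from an intact $i$-line $\ell$, and that $\ell'$ is an adjacent intact $i$-line not involved in the switch. Then we can make $H_i$ a Hamilton cycle by creating exactly one debt between $\ell$ and $\ell'$. We cannot choose on which side of the removed edge it appears. We slide it away from that edge until its $i$th coordinate is new, and then call it {\em remote}.
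\end{itemize}

Until we come to cancel a remote debt of $H_i$, no other switch will be left at a place whose $i$th coordinate is within $5$ of that debt. In particular, for $j\neq i$, all $j$-lines with such an $i$th coordinate remain intact. This allows two further operations.

\begin{itemize}
\item[(C)] {\em A remote debt of $H_j$, in a plane with directions $1$ and $j$, can be replaced by a remote debt of $H_1$ in the same plane.} We cancel it by switching $H_1$ at the same square, and apply (R) with a third $1$-line of the plane.

\item[(A)] {\em Two remote debts of $H_1$ in the same plane can be cancelled, leaving no new debt.} Let the plane have directions $1$ and $j$, and let the debts be at $\alpha\leq x\leq\alpha+1$ and $\beta\leq x\leq\beta+1$. Take three consecutive $1$-lines of the plane at a new $j$th coordinate. By Lemma \ref{Pair}, we can create two debts of $H_1$, one on each side of the middle line, so that $H_1$ is again a Hamilton cycle. Without changing their order, slide one to $\alpha\leq x\leq\alpha+1$ and the other to $\beta\leq x\leq\beta+1$.

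There are now two debts at $\alpha$. In the same way, create two debts of $H_j$ using the $j$-lines of the plane with $x=\alpha-1,\alpha,\alpha+1$, one on each side of the middle line. Without changing their order, slide them to the $j$th coordinates of the two debts of $H_1$ at $\alpha$. After sliding each of the latter by at most one step, the four debts cancel in pairs. Do the same at $\beta$.
\end{itemize}

These operations do not change the parity of the number of debts. The third dimension is used to change it.

Make the required switch on $e$ and $f$, and apply (R) with the $1$-line $(y,z)=(0,1)$. This gives a remote debt of $H_1$ in the plane $y=0$. Now put
$$p_x=(x,1,10),\qquad q_x=(x,0,10),\qquad r_x=(x,0,11),\qquad s_x=(x,1,11).$$
Switch $H_1$ at the square $p_{-1}p_0q_0q_{-1}$, and apply (R) with the $1$-line $(y,z)=(2,10)$. Then switch $H_1$ at $r_0r_1s_1s_0$, and apply (R) with the $1$-line $(y,z)=(2,11)$. Each of the planes $z=10$ and $z=11$ now contains one remote debt and one other debt. The Hamilton cycle $H_1$ contains $p_0q_0$ and $r_0s_0$, and one of the two switches on these edges gives a Hamilton cycle.

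If it is the switch that gives $p_0s_0$ and $q_0r_0$, then we make it. This is one more debt, and it will be cancelled by switching $H_3$ at $p_0q_0r_0s_0$.

Otherwise, replacing $p_0q_0,r_0s_0$ by $p_0r_0,q_0s_0$ would give a Hamilton cycle containing the paths
$$p_{-2}p_{-1}q_{-1}q_{-2},\qquad r_{-1}r_0p_0,\qquad s_0q_0.$$
It remains a Hamilton cycle when these are replaced by
$$p_{-2}q_{-2},\qquad r_{-1}q_{-1}p_{-1}p_0,\qquad s_0r_0q_0,$$
which have the same ends and together cover the same vertices. The resulting cycle is obtained from $H_1$ by sliding the debt at $p_{-1}p_0q_0q_{-1}$ one step in the negative direction, and then switching at $q_{-1}q_0r_0r_{-1}$. We make these changes. Again there is one more debt, and it will be cancelled by switching $H_3$ at $q_{-1}q_0r_0r_{-1}$.

In both cases the square at which $H_3$ must be switched has $q_0r_0$ as a side. Make this switch, and apply (R) with the $3$-line $(x,y)=(1,0)$, obtaining a remote debt of $H_3$ in the plane $y=0$. In each of the planes $z=10$ and $z=11$, cancel the debt that is not remote by switching $H_2$, and apply (R) with a third $2$-line of that plane. Now apply (C) three times. The remaining debts are six remote debts of $H_1$, two in each of the planes $y=0$, $z=10$ and $z=11$. Three applications of (A) complete the proof.
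\qed

\section{Graphs with many independent 2-factors}

Suppose that the edges of a graph $X$ are partitioned into $2$-factors and at most one perfect matching. We call these subgraphs {\em colours}, and write $X_I$ for the union of a set $I$ of colours. An {\em independence relation} is a symmetric irreflexive relation on the colours with the following property. If every colour in $I$ is independent of every colour in $J$, then each component of $X_{I\cup J}$ is isomorphic, as an edge-coloured graph, to the Cartesian product of a component of $X_I$ and a component of $X_J$.

The basic example is a Cartesian product in which each colour consists of all copies of a $2$-factor or perfect matching of one factor. Here, colours from different factors are independent.

\begin{theorem}\label{LongCycles}
Let $X$ be a connected graph whose colours are $n$ $2$-factors and at most one perfect matching, with a given independence relation. Let $W$ be a set of $h\geq35$ of the $2$-factors such that each colour is independent of all but at most $h/5$ members of $W$. If every cycle of each of the $n$ $2$-factors has length at least $10^{22}(n/h)^2$, then $X$ has a Hamilton decomposition.
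\end{theorem}

\proof
Let $L$ be the length of a shortest cycle in the $2$-factors. For each $2$-factor $c$, let $X/c$ be the multigraph obtained from $X$ by contracting each cycle of $c$ to a vertex and deleting loops.

\vspace{0.2cm}
\noindent{\em Edge-connectivity.} We first show that $X/c$ is $\frac45hL$-edge-connected. Since it is connected, it is enough to find this many edge-disjoint paths between the ends of any edge. Let the edge come from an edge $xy$ of $X$ with colour $t$. Choose $u\in W$ independent of $c$ and $t$, and let $J$ consist of the members of $W$ that are independent of $c$, $t$ and $u$. Then $|J|\geq2h/5$. The component of $X_{\{c,t,u\}\cup J}$ containing $xy$ has the form $K\cp C\cp K'$, where $K$ has colours $c$ and $t$, $C$ is a cycle of colour $u$ with vertices $0,1,2,\ldots$, and $K'$ is $2|J|$-valent. We identify $K$ with its copy $K\times\{(0,o)\}$ containing $xy$. Let $Z_x$ and $Z_y$ be the cycles of colour $c$ in $K$ through $x$ and $y$.

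For each neighbour $o'$ of $o$ in $K'$, and for $0\leq i<L$, consider the path
$$(0,o),\ (0,o'),\ (1,o'),\ \ldots,\ (i,o')$$
in $C\cp K'$. In $X/c$, follow this path through the copies of $Z_x$, cross the copy of $xy$ at $(i,o')$, and return along the same path through the copies of $Z_y$. Each edge of $C\cp K'$ is used by at most $L$ of these paths. It corresponds to at least $L$ parallel edges between copies of $Z_x$, and likewise for $Z_y$. So we obtain $2|J|L\geq\frac45hL$ edge-disjoint paths, as required.

\vspace{0.2cm}
\noindent{\em Links.} Let $m=\lfloor h/35\rfloor\geq h/70$. For each $2$-factor $c$ and each colour $t\neq c$, choose $m$ sequences $(w,u_1,\ldots,u_6)$, using $7m$ distinct members of $W$ in all, such that
\begin{itemize}
\item $w$ is independent of $c$ and $t$;
\item each $u_i$ is independent of $c$, $t$ and $w$; and
\item $u_{2i}$ is independent of $u_{2i-1}$ for $i=1,2,3$.
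\end{itemize}
This can be done greedily, since at each choice at most $4h/5$ members of $W$ are excluded by these conditions, and fewer than $h/5$ have been used.

A {\em link} consists of a $2$-factor $c$, an edge $xy$ of some colour $t$ that joins different cycles of $c$, and one of the $m$ sequences chosen for $c$ and $t$. For each link, fix which end is called $x$, and fix edges $xx'$ and $yy'$ of colour $c$. The component of $X_{\{c,t,w\}}$ containing the path $x'xyy'$ is the product of a graph with colours $c,t$ and a cycle of colour $w$. Moving the path one step along this cycle gives a disjoint path $\bar x'\bar x\bar y\bar y'$.

For three pairwise independent $2$-factors and a vertex $v$, the component of their union that contains $v$ is a product of three cycles. The {\em box} at $v$ with these colours is the set of its vertices that are within distance $300$ of $v$ in each coordinate. It is a copy of $B$, and has $b=601^3$ vertices. Each link has the following boxes:
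\begin{itemize}
\item $B_1$ and $B_2$, at $\bar x$ and $\bar y$ respectively, with colours $c,u_1,u_2$;
\item $B_3$ and $B_4$, at $x$ and $y$ respectively, with colours $w,u_3,u_4$; and
\item $B_5$, at $x$, with colours $t,u_5,u_6$. This box is omitted if $t$ is the perfect matching.
\end{itemize}
For $i=1,2,3$, each component of $X_{\{c,t,w,u_{2i-1},u_{2i}\}}$ is the product of a graph with colours $c,t$ and three cycles. Since $x$ and $y$ lie in different cycles of $c$, this gives the following.
\begin{itemize}
\item[$(*)$] The boxes $B_1$ and $B_2$ are disjoint and avoid $x,x',y,y'$. The boxes $B_3$ and $B_4$ are disjoint and avoid $x',\bar x',y',\bar y'$. The box $B_5$ avoids $\bar x$ and $\bar y$.
\end{itemize}

\vspace{0.2cm}
\noindent{\em Choosing the links.} For a colour $a$ and a vertex $v$, we say that a link {\em claims} $(a,v)$ if $v$ is in one of its boxes having $a$ as a colour, or if $a\in\{c,t,w\}$ and $v$ is one of the eight vertices $x,x',y,y',\bar x,\bar x',\bar y,\bar y'$. Two links {\em conflict} if they claim a common pair. Each link claims at most $15b+24\leq16b$ pairs.

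We bound the number of links that claim a given pair $(a,v)$. There are at most $n^2+2nm\leq2n^2$ choices of $c$, $t$ and a sequence such that $a$ is one of the nine colours involved. Fix such a choice. If $(a,v)$ is claimed through a box, then the colours of the box are determined, and there are at most $b$ possibilities for its centre. Each centre leaves at most four possibilities for the edge $xy$. If $v$ is one of the eight named vertices, then there are at most $18$ possibilities for $xy$. So each link conflicts with at most
$$\Delta=16b\cdot2n^2\cdot5b<10^{19}n^2$$
links.

For each $2$-factor $c$, replace every edge of $X/c$ by $m$ parallel edges, one for each corresponding link. Take the disjoint union of these $n$ multigraphs, choose one vertex in each, and identify the chosen vertices. The resulting multigraph has the links as its edges, and each of its edge cuts has size at least
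$$\tfrac45mhL\geq\frac{h^2L}{100}\geq10^{20}n^2>4\Delta.$$
By Lemma \ref{Tree}, there is a set $\mathcal L$ of pairwise non-conflicting links such that, for each $c$, the links in $\mathcal L$ with $2$-factor $c$ form a spanning tree of $X/c$.

\vspace{0.2cm}
\noindent{\em Switching.} For each link in $\mathcal L$ we make the following six switches.
$$
\begin{array}{|c|c|c|l|l|}
\hline
\mbox{step}&\mbox{colour}&\mbox{box}&\mbox{edges removed}&\mbox{edges added}\\
\hline
0&c& &xx',\ yy'&xy,\ x'y'\\
1&c&B_1&\bar x\bar x',\ x'y'&x'\bar x',\ \bar xy'\\
2&c&B_2&\bar y\bar y',\ \bar xy'&y'\bar y',\ \bar x\bar y\\
3&w&B_3&x\bar x,\ x'\bar x'&xx',\ \bar x\bar x'\\
4&w&B_4&y\bar y,\ y'\bar y'&yy',\ \bar y\bar y'\\
5&t&B_5&xy,\ \bar x\bar y&x\bar x,\ y\bar y\\
\hline
\end{array}
$$
First carry out step $0$ for all links in $\mathcal L$. As the links form spanning trees, each $2$-factor becomes a Hamilton cycle of the complete graph on $V(X)$. Then take the links one at a time and carry out steps $1$ to $5$, each by means of Lemma \ref{Grid} in the indicated box. The first of the removed edges plays the role of $e$, and the second that of $f$. If $t$ is the perfect matching, then step $5$ is made directly, and $t$ remains a perfect matching.

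The steps for a link remove from a colour $a$ only edges $vv'$ for which the link claims both $(a,v)$ and $(a,v')$. So different links do not interfere with each other. Within a link, $(*)$ shows that when a box is used its three cycles still contain all of their lines, and that $f$ is present and has no end in the box. (In step $2$, the edge $f$ was added to $c$ in step $1$.) Hence Lemma \ref{Grid} applies each time, and we finish with $n$ Hamilton cycles and, if there was one initially, a perfect matching.

The last two columns of the table contain the same twelve edges. So the sum of the colours, counted with multiplicity, is the same at the end as at the start, namely $E(X)$. Thus the $n$ Hamilton cycles lie in $X$ and are pairwise edge-disjoint.
\qed

With more independence, the assumption on cycle lengths can be dropped.

\begin{theorem}\label{General}
Let $X$ be a connected graph whose colours are $n$ $2$-factors and at most one perfect matching, with a given independence relation. If each colour is independent of all but at most $n/15000$ colours, then $X$ has a Hamilton decomposition.
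\end{theorem}

\proof
No colour is independent of itself, so $n\geq15000$. The Hajnal--Szemer\'edi theorem \cite{HajSze} states that a graph of maximum valency less than $q$ has a proper vertex colouring with $q$ classes whose sizes differ by at most one. Taking $q=\lfloor n/50\rfloor$, we can partition the $2$-factors into {\em batches}, each consisting of $50$ or $51$ pairwise independent colours.

Let $I$ be a batch, and let $J$ be the set of colours that are independent of every colour in $I$. Each component of $X_{I\cup J}$ has the form $K\cp K'$, where $K$ is a product of $|I|$ cycles. Choose a Hamilton decomposition of $K$ by Theorem \ref{Tori}, number its cycles, and use it in every copy of $K$ in this component. This partitions $X_I$ into $|I|$ new $2$-factors, whose cycles have length at least $3^{50}>10^{22}$. In any $4$-cycle whose edges alternate between $X_I$ and $X_J$, the two edges of $X_I$ have the same new colour.

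Do this for every batch. The perfect matching, if there is one, is unchanged and is regarded as a batch by itself. Declare two new colours to be independent if every old colour in the batch of one is independent of every old colour in the batch of the other. By the observation about $4$-cycles, the new colouring respects the product structure given by any two mutually independent unions of batches. So we have an independence relation. Each new colour is independent of all but at most $51^2n/15000<n/5$ new $2$-factors. Now apply Theorem \ref{LongCycles}, with $W$ the set of all new $2$-factors.
\qed

\section{Cartesian products and Cayley graphs}

\begin{theorem}\label{Products}
A Cartesian product $X$ of connected regular graphs has a Hamilton decomposition if either
\begin{itemize}
\item[\rm(a)] there are at least $1000$ factors and they all have the same valency; or
\item[\rm(b)] the valency of each factor is at most $10^{-6}$ times the valency of $X$.
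\end{itemize}
\end{theorem}

\proof
For (a), let there be $r$ factors of valency $v$, and let $s=\lfloor r/20\rfloor\geq50$. Write $X=Y_1\cp\cdots\cp Y_6$, where each of $Y_1,\ldots,Y_5$ is a product of $2s$ factors, and $Y_6$ is the product of the remaining factors, of which there are at least $500$. Within each $Y_i$, combine the factors in pairs, with one triple in $Y_6$ if $r$ is odd. The product of a pair decomposes into $v$ $2$-factors. By Lemma \ref{Matching}, the product of the triple decomposes into $\lfloor3v/2\rfloor$ $2$-factors and at most one perfect matching.

For $i\leq5$, form $v$ batches of $2$-factors of $Y_i$, each batch containing one from every pair. For $Y_6$, list the $2$-factors so that those from the same pair or triple are consecutive, and deal them cyclically into $2v$ batches. Every batch then consists of at least $50$ $2$-factors, no two from the same pair or triple. The components of its union are products of at least $50$ cycles. By Theorem \ref{Tori}, each $Y_i$ can therefore be decomposed into $2$-factors whose cycles have length at least $3^{50}$, apart from a possible perfect matching in $Y_6$.

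Take the resulting subgraphs of $X$ as colours, with colours from different $Y_i$ independent, and let $W$ consist of the $h=5sv$ colours from $Y_1,\ldots,Y_5$. Since $n\leq rv/2<3h$ and $3^{50}>9\cdot10^{22}$, Theorem \ref{LongCycles} applies.

For (b), let $k$ be the valency of $X$ and let $a=k/10^6\geq1$. If $k$ is odd, choose three disjoint sets of factors, each with total valency between $10a$ and $11a$. By adding one factor of odd valency to one set if necessary, we may assume that the sum of all their valencies is odd. It is at most $34a$, so by Lemma \ref{Matching} the product of these factors has a perfect matching. Regard this product as one factor. Whether $k$ is odd or even, combine the other factors of odd valency in pairs. Every factor now decomposes into at most $18a$ colours, all of them $2$-factors apart from at most one perfect matching in total. Since $18a<\lfloor k/2\rfloor/15000$, Theorem \ref{General} applies.
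\qed

We now turn to Cayley graphs. As usual, a connection set $S$ is closed under inverses and does not contain the identity.

\begin{theorem}\label{Cayley}
Let $S$ be a connection set that generates a non-trivial finite group $\Gamma$. Suppose that there is a symmetric relation on $S$ such that
\begin{itemize}
\item if every element of $I\subseteq S$ is related to every element of $J\subseteq S$, then $\langle I\cup J\rangle$ is the internal direct product of $\langle I\rangle$ and $\langle J\rangle$; and
\item each element of $S$ is related to all but at most $|S|/10^5$ elements of $S$.
\end{itemize}
Then $\cay(\Gamma;S)$ has a Hamilton decomposition.
\end{theorem}

\proof
Partition $S$ into pairs $\{s,s^{-1}\}$, pairs of involutions, and at most one further involution. Each pair gives a $2$-factor, and the further involution gives a perfect matching. Call two of these colours independent if every element of one is related to every element of the other. The components of a union of colours are the cosets of the subgroup generated by the corresponding elements, so the first condition shows that this is an independence relation. No element is related to itself, so $|S|\geq10^5$. Each colour is independent of all but at most $2|S|/10^5\leq\lfloor|S|/2\rfloor/15000$ colours, and Theorem \ref{General} applies.
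\qed

\begin{proposition}
The graph $\cay(\Gamma;S)$ has a Hamilton decomposition in each of the following cases.
\begin{itemize}
\item[\rm(a)] $\Gamma$ is a finite permutation group generated by $S$, and the support of each element of $S$ meets the supports of at most $|S|/10^5$ elements of $S$.
\item[\rm(b)] $\Gamma$ is a finite Coxeter group of rank at least $4\cdot10^5$, and $S$ is its set of simple reflections.
\item[\rm(c)] $\Gamma={\rm SL}(d,p)$, where $p$ is prime and $d\geq4\cdot10^5$, and $S$ consists of the elementary matrices $E_{ij}(\pm1)$ with $i\neq j$.
\end{itemize}
\end{proposition}

\proof
In (a), relate permutations with disjoint supports. In (b), relate distinct commuting simple reflections. Each vertex of the Coxeter diagram has at most three neighbours. In (c), relate matrices whose index sets $\{i,j\}$ are disjoint. A given index set meets those of a proportion less than $4/d$ of the elements of $S$. In each case Theorem \ref{Cayley} applies.
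\qed

The graphs in (b) include those of the permutohedra. They were shown to be Hamiltonian by Conway, Sloane and Wilks \cite{ConSloWil}. Case (a) includes every generating set of $\sym(d)$ consisting of at least $2\cdot10^5d$ transpositions.

\section{Iterated prisms}

If one factor accounts for nearly all of the valency, then there are too few other $2$-factors to form batches. Instead we obtain long cycles from linear forests. Traversing a path alternately forwards and backwards through the layers of a product is a familiar device, compare \cite{Sto}.

\begin{lemma}\label{Forests}
Let $G$ be a regular graph of even valency $k$. Let $Y$ be a graph that decomposes into $j$ $2$-factors, in which all cycles have even length at least $L$. If $k/2+j\geq\la(G)$, then $G\cp Y$ decomposes into $2$-factors in which all cycles have length at least $L$.
\end{lemma}

\proof
Decompose $G$ into $k/2+j$ spanning linear forests, regarding isolated vertices as paths of length zero. Form a multigraph on $V(G)$ with one edge joining the ends of each path of each forest, a path of length zero giving a loop. This multigraph is regular of valency $2(k/2+j)-k=2j$. Decompose it into $2$-factors $E_1,\ldots,E_j$, and orient each of their cycles cyclically. Split the $i$th $2$-factor of $Y$ into perfect matchings $M_i$ and $M_i'$.

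Suppose that a path $P$ corresponds to an edge of $E_i$ directed from $u$ to $v$. Take all copies of $P$ in $G\cp Y$, the copy of $M_i$ in $\{u\}\times Y$, and the copy of $M_i'$ in $\{v\}\times Y$. These edges form a $2$-valent graph on $V(P)\times V(Y)$, with one cycle on $V(P)\times V(Z)$ for each cycle $Z$ of $M_i\cup M_i'$. The graphs arising from the paths of one forest together form a $2$-factor of $G\cp Y$. Each vertex of $G$ is the tail of one edge of $E_i$ and the head of one edge of $E_i$, so these $2$-factors use every edge of $G\cp Y$ exactly once.
\qed

\begin{theorem}\label{Prisms}
Let $G$ be a connected $k$-valent graph, where $k\geq1$, and let $r$ be a positive integer. If $G\cp Q_r$ has a Hamilton decomposition, then $r\geq2\la(G)-k-1$. Conversely, $G\cp Q_r$ has a Hamilton decomposition whenever
$$r\geq2\la(G)-k+12\log_2k+500.$$
\end{theorem}

\proof
A Hamilton cycle or perfect matching of $G\cp Q_r$ meets a copy of $G$ in a linear forest. So a Hamilton decomposition gives $\la(G)\leq\lceil(k+r)/2\rceil$, which proves the first statement.

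For the second, let $\ell=2\la(G)-k\geq0$, and let $s$ be the largest even integer with $6s\leq r-\ell$. Then $s>2\log_2k+81$. Let $G'=G$ if $k$ is even, and $G'=G\cp K_2$ if $k$ is odd. Thus $G'$ has even valency $k'\geq k$, and $\la(G')\leq\la(G)+1$. For some even integer $y\geq r-5s-2\geq\ell+s-2$, the graph $G\cp Q_r$ is the product of $G'\cp Q_y$, five copies of $Q_s$, and at most one further copy of $K_2$.

We have $(k'+y)/2\geq\la(G)+1$. By Theorem \ref{Tori} and Lemma \ref{Forests}, $G'\cp Q_y$ decomposes into $2$-factors whose cycles have length at least $2^y$. Decompose each copy of $Q_s$ into Hamilton cycles, and use the further $K_2$, if it is present, as the perfect matching. This gives colours in $G\cp Q_r$, with colours from different factors independent, in which every cycle has length at least $2^{s-2}>2^{79}k^2$.

Let $W$ consist of the $h=5s/2>200$ colours from the copies of $Q_s$. By Vizing's theorem $\la(G)\leq k+1$. Since $r<\ell+6s+12$, the number of $2$-factors is
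$$n\leq(k+r)/2\leq k+3s+7\leq2kh.$$
As $2^{79}>4\cdot10^{22}$, Theorem \ref{LongCycles} applies.
\qed

The linear arboricity conjecture of Akiyama, Exoo and Harary \cite{AkiExoHar} states that $\la(G)=\lceil(k+1)/2\rceil$ for every $k$-valent graph $G$, and they proved it for $k=3$. Alon \cite{Alo} proved it asymptotically, and Lang and Postle \cite{LanPos} showed that $\la(G)\leq k/2+3\sqrt k\log^4k$ for all sufficiently large $k$. Combining these results with Theorem \ref{Prisms} gives the following.

\begin{theorem}
Let $G$ be a connected $k$-valent graph. Then $G\cp Q_r$ has a Hamilton decomposition if $k=3$ and $r\geq521$, or if $k$ is sufficiently large and $r\geq7\sqrt k\log^4k$.
\end{theorem}

Thus every connected $k$-valent vertex-transitive graph, including each example of Bryant and Dean, is a Cartesian factor of a vertex-transitive graph of valency $(1+o(1))k$ that has a Hamilton decomposition.

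A logarithmic term is needed in Theorem \ref{Prisms}. For each $k\geq3$, take two copies of $K_{k+1}$ and make a switch on one edge from each. The resulting connected $k$-valent graph $G$ has $\la(G)\leq k/2+2$, and $G\cp Q_r$ has an edge cut of size $2^{r+1}$. So a Hamilton decomposition requires $2^{r+1}\geq k-1$. The logarithmic term disappears if the cube is replaced by a product of long cycles.

\begin{proposition}\label{ToriProp}
Let $G$ be a connected regular graph of even valency $k$, and let $r$ be a positive integer. If $G\cp C_N^r$ has a Hamilton decomposition for some $N$, then $r\geq\la(G)-k/2$. If $r\geq\la(G)-k/2+35$, then it has one for all sufficiently large even $N$.
\end{proposition}

\proof
The first statement follows by restricting to a copy of $G$. For the second, apply Lemma \ref{Forests} to $G\cp C_N^{r-35}$, and then apply Theorem \ref{LongCycles} with $W$ given by the other $35$ cycles.
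\qed

\section{Concluding remarks and questions}

We have not tried to optimise the constants. The number $1000$ in Theorem \ref{Products}(a) cannot be replaced by $2$. If $G$ is a connected graph of odd valency $v\geq3$ with a bridge, then $G\cp K_{v+1}$ has valency $2v$ and an edge cut of size $v+1$. We ask whether three factors always suffice, and whether two suffice when they are vertex-transitive.

By Proposition \ref{ToriProp}, the bound $\la(G)\leq k/2+O(1)$ holds for all regular graphs of even valency if and only if there is an $r$ such that, for each connected regular graph $G$ of even valency, some $G\cp C_N^r$ has a Hamilton decomposition. For vertex-transitive graphs, small edge cuts do not occur, and it would be interesting to know whether a bounded number of prisms is always enough.

The hypothesis of Theorem \ref{Cayley} cannot be replaced by the requirement that almost all pairs of generators commute. Bryant and Dean \cite{BryDea} give Cayley graphs on $\sym(4)\times\Z_m$ that have no Hamilton decomposition, and in which all but one of the $3m$ generators commute with each other.

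Finally, our results do not settle the conjectures of Alspach and Bermond, or the problem of Alspach and Rosenfeld for a single prism. Nor do they settle the questions in \cite{BryDea} about vertex-transitive graphs of valency $5$ and Cayley graphs of odd order.

\end{document}
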